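\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\hn}{\mathcal{H}_n}
\newcommand{\X}{\mathbb{X}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\za}{\zeta_{\mathbb{A}}}

\begin{document}

\title[Complex moments in the hyperelliptic ensemble]{A Short Proof of the
Formula for the Complex Moments of $L(1,\chi_D)$ over Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lumley found an asymptotic formula for the complex moments of $L(1,\chi_D)$ as
$D$ runs over the monic square-free polynomials of degree $n$ over
$\mathbb{F}_q$. We give a short proof, with a wider range and a smaller error
term, by comparing Taylor coefficients. It rests on one character sum and one use
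of Cauchy's inequality. The same two estimates, applied in larger degrees, control
the tail of the main term, so neither a truncated Euler product nor a random model
is needed. We then compare the distribution of $L(1,\chi_D)$ with that of its
random model, and record the resulting moments of class numbers.
\end{abstract}

\maketitle

\section{Introduction}

Class number formulas turn questions about the size of class groups of quadratic
fields into questions about $L$-functions at $s=1$. Over $\mathbb{Q}$, Granville
and Soundararajan \cite{GS} described the distribution of these values by
computing their complex moments, and Dahl and Lamzouri \cite{DL} did the same for
the discriminants $4m^2+1$. Over $\mathbb{F}_q(T)$, mean values were obtained by
Hoffstein and Rosen \cite{HR} and by Andrade \cite{An}, and large complex moments
by Lumley \cite{Lu}. Her approach has since been adapted to prime discriminants
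\cite{AS} and to even characteristic \cite{BJ}. Darbar \cite{Da} computed much
higher moments of a short Euler product, and used them to estimate the logarithm
of the tail of the distribution in a wider range. Our aim is a simple proof of
Lumley's formula for the moments of $L(1,\chi_D)$ itself.

Fix an odd prime power $q$ and put $\mathbb{A}=\mathbb{F}_q[T]$. The letter $f$
denotes a monic polynomial, $P$ a monic irreducible one, and $|f|=q^{\deg f}$. As
in \cite{Lu}, $\log$ is taken to base $q$, $\log_j$ is its $j$-th iterate, and
$\ln$ is taken to base $e$. Let $\hn$ be the set of monic square-free polynomials
of degree $n$, and let $\chi_D(f)=\left(\frac Df\right)$. The divisor function
$d_z$ is the multiplicative function with $d_z(P^a)=z(z+1)\cdots(z+a-1)/a!$. Set
\[
M_n(z)=\frac1{|\hn|}\sum_{D\in\hn}L(1,\chi_D)^z,\qquad
M(z)=\sum_{f}\frac{d_z(f^2)}{|f|^2}\prod_{P\mid f}\Big(1+\frac1{|P|}\Big)^{-1},
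\]
and
\[
R(n)=\frac{n}{\log n\,\ln\log n}\qquad(n>q).
\]
Implied constants, and the meaning of ``large'', may depend on $q$ and on the
fixed parameters $A$ and $B$ below.

\begin{thm}\label{main}
The series $M(z)$ converges absolutely for every $z\in\mathbb{C}$. For any fixed
$A\ge1$, uniformly for $n>q$ and $|z|\le AR(n)$, we have
\[
M_n(z)=M(z)+O\big(e^{-An/\log n}\big).
\]
\end{thm}

The error is small enough to be converted into a relative one.

\begin{cor}\label{relative}
Fix $A\ge1$, let $n$ be large and let $|z|\le AR(n)$. Then
\begin{equation}\label{rel1}
M_n(z)=M(z)+O\big(M(\re z)\,e^{-An/\log n}\big).
\end{equation}
If $z$ is real, or $|\re z|\ge2$, or $M$ has no zero within distance $n^{-A}$ of
$z$, then also
\begin{equation}\label{rel2}
M_n(z)=M(z)\big(1+O(e^{-An/\log n})\big).
\end{equation}
\end{cor}

Lumley's result \cite[Theorem 1.1]{Lu} is stated for $q\equiv1\pmod4$ and
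$|z|\le R(n)/260$, with the error written as a factor $1+O(n^{-11})$. For non-real
$z$ this needs a word of explanation. The factor arises for each $D$ separately,
so it measures the error against the mean of $|L(1,\chi_D)^z|$. Accordingly the
result is restated and used in \cite[Section 5]{Lu} as
$M_n(z)-M(z)\ll M(\re z)n^{-11}$, which is contained in \eqref{rel1}. If the
factor is attached to each term of the series, the result follows directly from
Theorem \ref{main}, as the term $f=1$ equals $1$. If it multiplies the whole
series, then \eqref{rel2} gives the result outside tiny discs around the zeros of
$M$. At such a zero this last reading would say that $M_n$ vanishes exactly. The
argument of \cite{Lu} does not show that, and we do not claim it.

The proof in \cite{Lu} truncates the Euler product, shortens the resulting
Dirichlet series by Rankin's trick and Mertens' theorem, averages squares and
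non-squares by two quoted estimates, and then undoes both truncations in a random
model. We instead write $L(1,\chi_D)^z=\sum_ka_k(D)$, where $a_k(D)$ collects the
terms of degree $k$. For $k\le n/3$, periodicity shows that the mean of $a_k(D)$
over $\hn$ is close to the corresponding part $b_k$ of $M(z)$. For $k\ge n/3$,
Cauchy's inequality shows that $a_k(D)$ is small. Now $b_k$ does not depend on
$n$, and \emph{both} statements apply when $n=3k$. So $b_k$ is small as well, and
the theorem follows. As in \cite{Lu}, the one deep input is Weil's Riemann
Hypothesis for curves.

Both estimates have number field antecedents. Lemma \ref{orth} is the usual
square-free sieve, as in \cite[Proposition 2.1]{DL}, and Lemma \ref{key} is the
power series form of the contour shift in \cite[Lemma 3.1 and Proposition
3.3]{DL}, which refines \cite[Lemma 2.3]{GS}. Dahl and Lamzouri, like Lumley,
complete the main term by a separate analysis of divisor sums. The passage to
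$\mathcal{H}_{3k}$ removes that step.

The moments also determine the distribution. Let the $\X(P)$ be independent, equal
to $0$ with probability $1/(|P|+1)$ and otherwise equally likely to be $1$ or
$-1$. The product $L(1,\X)=\prod_P(1-\X(P)/|P|)^{-1}$ converges almost surely.
With $\gamma$ Euler's constant and $\za$ the zeta function of $\mathbb{A}$, put
\[
\Phi_{\X}(\tau)=\pr\big(L(1,\X)>e^\gamma\tau\big),\qquad
\Psi_{\X}(\tau)=\pr\Big(L(1,\X)<\frac{\za(2)}{e^\gamma\tau}\Big).
\]
Let $\Phi_n(\tau)$ and $\Psi_n(\tau)$ be the proportions of $D\in\hn$ for which
$L(1,\chi_D)$ satisfies the same inequalities.

\begin{thm}\label{dist}
For large $n$ and $1\le\tau\le\log n-\log_2n-\log_3n$, both
$\Phi_n(\tau)/\Phi_{\X}(\tau)$ and $\Psi_n(\tau)/\Psi_{\X}(\tau)$ are
\[
1+O\Big(\frac{q^\tau\log n\,\log_2n}{n}\Big).
\]
\end{thm}

In \cite[Theorem 1.2]{Lu} the range ends at $\log n-2\log_2n-\log_3n$, and the
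error is printed as $e^\tau(\log n)^2\log_2n/n$. There $e^\tau$ enters as the size
of the saddle point, which is shown in \cite[Section 4]{Lu} to be of order
$q^\tau$. We therefore take it to be a misprint for $q^\tau$, and we do not prove
the version with $e^\tau$. Theorem \ref{dist} improves the corrected error by a
factor $\log n$. Its proof applies Esseen's inequality to exponentially tilted
distributions, as Mine \cite[Section 5]{Mi} did for cusp forms.

\subsection{Applications}
Let $h_D$ be the class number of $\mathbb{A}[\sqrt D]$, and let $R_D$ be its
regulator when $\deg D$ is even. Artin's formulas \cite{Ar} state that
$h_D=q^gL(1,\chi_D)$ on $\mathcal{H}_{2g+1}$ and
$h_DR_D=q^{g+1}L(1,\chi_D)/(q-1)$ on $\mathcal{H}_{2g+2}$. Substituting them in
Theorem \ref{main} gives the following.

\begin{cor}
Fix $A\ge1$. For large $g$ and $|z|\le AR(g)$, the mean of $(q^{-g}h_D)^z$ over
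$\mathcal{H}_{2g+1}$ and the mean of $\big((q-1)q^{-g-1}h_DR_D\big)^z$ over
$\mathcal{H}_{2g+2}$ are both $M(z)+O(e^{-Ag/\log g})$.
\end{cor}

Section \ref{prelim} contains the background and the character sum. The proof of
Theorem \ref{main} is complete at the end of Section \ref{mainproof}, and
Corollary \ref{relative} is deduced in Section \ref{relproof}. Sections
\ref{model} and \ref{distproof} are needed only for Theorem \ref{dist}.

\section{Preliminaries}\label{prelim}

\subsection{Background for Function Fields}
The following facts are standard; see \cite{Ro}. For $s>1$ we have
$\za(s)=\sum_f|f|^{-s}=(1-q^{1-s})^{-1}$ and $\sum_fd_z(f)|f|^{-s}=\za(s)^z$. Also
$|d_z(f)|\le d_{|z|}(f)$, and $|\hn|=q^n/\za(2)$ for $n\ge2$. Write
$\Lambda(f)=\deg P$ when $f$ is a power of $P$, and $\Lambda(f)=0$ otherwise. Then
$\sum_{\deg f=m}\Lambda(f)=q^m$, and there are $\asymp q^m/m$ primes of degree
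$m\ge1$.

For $D\in\hn$, Weil's theorem \cite{We} for the curve $y^2=D(x)$ gives
\[
L(s,\chi_D)=\sum_f\frac{\chi_D(f)}{|f|^s}=\prod_{j=1}^{n-1}(1-\alpha_jq^{-s}),
\qquad|\alpha_j|\le\sqrt q.
\]
Comparing the logarithm of this product with that of the Euler product, we find
\begin{equation}\label{cm}
c_m:=\sum_{\deg f=m}\frac{\Lambda(f)\chi_D(f)}{q^m}
=-\sum_{j=1}^{n-1}\Big(\frac{\alpha_j}q\Big)^m,
\quad\text{so}\quad |c_m|\le\min(1,nq^{-m/2}).
\end{equation}

\subsection{Sums over $\hn$}
We write $\langle\,\cdot\,\rangle_n$ for the mean over $D\in\hn$. Let
$w(f)=\prod_{P\mid f}(1+1/|P|)^{-1}$ if $f$ is a square, and $w(f)=0$ otherwise.

\begin{lem}\label{orth}
For $n\ge2$ and every $f$, we have
$\langle\chi_D(f)\rangle_n=w(f)+O(|f|^{1/2}q^{-n/2})$.
\end{lem}

\begin{proof}
Detecting square-free $D$ by $\sum_{a^2\mid D}\mu(a)$ gives, with $a$ and $b$
monic,
\[
\sum_{D\in\hn}\chi_D(f)=\sum_{(a,f)=1}\mu(a)\sum_{\deg b=n-2\deg a}
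\Big(\frac bf\Big).
\]
The mean $\delta$ of $\big(\frac{\cdot}f\big)$ over the residues modulo $f$ is
$\prod_{P\mid f}(1-1/|P|)$ if $f$ is a square, and $0$ otherwise. If
$2\deg a\le n-\deg f$, then $b$ meets every residue equally often, so the inner
sum is $\delta q^n/|a|^2$. In any case it is at most $q^n/|a|^2$ in absolute
value. Since $\sum_{\deg a>x}|a|^{-2}\ll q^{-x}$, the total is
\[
\delta q^n\prod_{P\nmid f}\Big(1-\frac1{|P|^2}\Big)+O\big(q^{n/2}|f|^{1/2}\big)
=|\hn|\,w(f)+O\big(q^{n/2}|f|^{1/2}\big).\qedhere
\]
\end{proof}

\section{Complex moments of $L(1,\chi_D)$}

For $z\in\mathbb{C}$ and $k\ge0$ put
\[
a_k(D)=\sum_{\deg f=k}\frac{d_z(f)\chi_D(f)}{|f|},\qquad
b_k=\sum_{\deg f=k}\frac{d_z(f)w(f)}{|f|}.
\]
Thus $\sum_kb_k$ is the series $M(z)$, grouped by degree.

\begin{lem}\label{key}
Fix $B\ge1$ and let $n$ be large. For all $D\in\hn$ and $z\in\mathbb{C}$ we have
$|\ln L(1,\chi_D)|\le2\ln\log n$, and
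\[
L(1,\chi_D)^z=\sum_{k\ge0}a_k(D),\qquad
|a_k(D)|\le(\log n)^{2|z|}e^{-Bk/\log n}.
\]
\end{lem}

\begin{proof}
By \eqref{cm}, $F(u)=\sum_{m\ge1}c_mu^m/m$ is analytic for $|u|<\sqrt q$, and
$F(1)$ is the real logarithm of $L(1,\chi_D)$. For $|u|<1$,
\[
e^{zF(u)}=\prod_P\Big(1-\frac{\chi_D(P)u^{\deg P}}{|P|}\Big)^{-z}
=\sum_{k\ge0}a_k(D)u^k,
\]
so this Taylor series represents $e^{zF(u)}$ throughout $|u|<\sqrt q$, and in
particular at $u=1$. Put $\ell=\log n$ and $\rho=e^{B/\ell}\le q^{1/4}$. For
$|u|\le\rho$, \eqref{cm} gives
\[
|F(u)|\le\sum_{m\le2\ell}\frac{1+O(m/\ell)}m
+e^{2B}\sum_{m>2\ell}\Big(\frac\rho{\sqrt q}\Big)^{m-2\ell}
=\ln\ell+O(1)\le2\ln\ell.
\]
Now apply Cauchy's inequality to $e^{zF(u)}$ on the circle $|u|=\rho$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{mainproof}
Let $n$ be large and $|z|\le AR(n)$. Let $N\ge n$, so that also $|z|\le AR(N)$,
and put $\varepsilon(N)=e^{-2AN/\log N}$. If $k\le N/3$, then Lemma \ref{orth}
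gives
\begin{equation}\label{low}
\langle a_k\rangle_N-b_k\ll q^{k-N/2}\sum_{\deg f=k}\frac{d_{|z|}(f)}{|f|^{3/2}}
\le q^{-N/6}\za(3/2)^{|z|}\le\varepsilon(N),
\end{equation}
because $|z|=o(N)$. If $k\ge N/3$, then Lemma \ref{key} with $B=12A$ gives
\begin{equation}\label{high}
|\langle a_k\rangle_N|\le\exp\Big(\frac{2AN-12Ak}{\log N}\Big)
\le\exp\Big(-\frac{6Ak}{\log N}\Big)\le\varepsilon(3k).
\end{equation}
For $k>n/3$ we may take $N=3k$ in both estimates, and so $b_k\ll\varepsilon(3k)$.
Using them again with $N=n$, we conclude that
\[
M_n(z)-\sum_{k\ge0}b_k=\sum_{k\ge0}\big(\langle a_k\rangle_n-b_k\big)
\ll n\,\varepsilon(n)+\sum_{k>n/3}\varepsilon(3k)\ll e^{-An/\log n},
\]
since $\varepsilon(N)\le N^{-2}e^{-An/\log n}$ for $N\ge n$.

Every $z$ is in range for some large $n$, so $\sum_kb_k$ always converges.
Replacing $z$ by $|z|$ shows that $M(z)$ converges absolutely and is bounded on
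bounded sets. The finitely many remaining $n>q$ are therefore absorbed by the
implied constant. \qed

\subsection{Proof of Corollary \ref{relative}}\label{relproof}
The first bound of Lemma \ref{key} shows that
\begin{equation}\label{size}
e^{-2An/\log n}\le|L(1,\chi_D)^z|\le e^{2An/\log n}\qquad(|z|\le AR(n)).
\end{equation}
Apply Theorem \ref{main} with $3A$ in place of $A$. At $\re z$ it gives
$M(\re z)\gg e^{-2An/\log n}$, and at $z$ it then gives \eqref{rel1}. This
includes \eqref{rel2} for real $z$.

In the other two cases it suffices to show that $|M(z)|\ge e^{-O(r)}$, where
$r=AR(n)=o(n/\log n)$. Write $p=|P|$. By multiplicativity $M(z)=\prod_PE_P(z)$,
where
\begin{equation}\label{EP}
E_P(z)=1+\frac p{p+1}\sum_{j\ge1}\frac{d_z(P^{2j})}{p^{2j}}
=\frac{p\,g(z)}{2(p+1)},\qquad g(z)=\frac2p+e^{\alpha z}+e^{-\beta z},
\end{equation}
with $\alpha=-\ln(1-1/p)$ and $\beta=\ln(1+1/p)$. Since $|d_z(P^a)|\le r^a$, we
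have $|E_P(z)-1|\le\frac43r^2/p^2$ for $p>2r$. The product over these primes has
modulus at least $e^{-O(r)}$. There are $O(r/\log n)$ other primes, each with
$p\le n$, so we need only show that $|g(z)|\ge n^{-O(1)}$ for them.

The function $e^{\alpha x}-e^{-\beta x}$ is increasing, equals $-4/p$ at $x=-2$,
and exceeds $4/p$ at $x=2$. Hence $|g(z)|\ge2/p$ if $|\re z|\ge2$. Otherwise our
hypothesis gives $0<|g|<7$ on the disc of radius $n^{-A}$ about $z$. By Harnack's
inequality for $\ln(7/|g|)$, we have $|g|\le7|g(z)|^{1/3}$ on the disc of half
that radius. Cauchy's inequality now yields
\[
p^{-3}\ll\frac{2\alpha\beta}p
=\big|g''(z)+(\beta-\alpha)g'(z)-\alpha\beta g(z)\big|\ll n^{2A}|g(z)|^{1/3},
\]
as required. \qed

\medskip
We note that $M$ does have zeros. Indeed $g$ is entire of order one and is not of
the form $e^{az+b}$, so it vanishes somewhere by Hadamard's theorem.

\section{The distribution of values of $L(1,\X)$}\label{model}

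We use two classical inequalities, both found in \cite[Chapter V]{Pe}.
\begin{itemize}
\item \emph{The Berry--Esseen theorem.} If the $Z_j$ are independent with mean
zero and $0<\sigma^2=\sum\ex Z_j^2<\infty$, then the distribution function of
$\sigma^{-1}\sum Z_j$ differs from the standard normal one by
$O(\sigma^{-3}\sum\ex|Z_j|^3)$. The case of infinite sums follows from the finite
case by taking limits.
\item \emph{Esseen's inequality.} Let $G_1,G_2$ be distribution functions with
characteristic functions $\varphi_1,\varphi_2$, and suppose $G_2'\le W$
everywhere. Then for $R>0$,
\[
\sup|G_1-G_2|\ll\int_{-R}^R\frac{|\varphi_1(t)-\varphi_2(t)|}{|t|}\,dt+\frac WR.
\]
\end{itemize}

We continue to write $p=|P|$. By \eqref{EP}, $E_P(z)=\ex(1-\X(P)/p)^{-z}$. The
partial products of $L(1,\X)^z$ are bounded in $L^2$, because $\prod_PE_P(2\re z)$
converges. Hence $M(z)=\ex L(1,\X)^z$.

To treat both tails together, fix $\eta=\pm1$ and put
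\[
Y=\eta\ln L(1,\X)=\sum_PY_P,\qquad Y_P=-\eta\ln(1-\X(P)/p).
\]
Let $y=\gamma+\ln\tau$ if $\eta=1$, and $y=\gamma+\ln\tau-\ln\za(2)$ if $\eta=-1$.
Then $\pr(Y>y)$ is $\Phi_{\X}(\tau)$ or $\Psi_{\X}(\tau)$ respectively. Let
$\pr_\kappa$ be the probability measure with density $e^{\kappa Y}/M(\eta\kappa)$
with respect to $\pr$, and let $\ex_\kappa$ be its expectation. Under $\pr_\kappa$
the $\X(P)$ are still independent, and the law of each is reweighted in proportion
to $e^{\kappa Y_P}$.

The next proposition is all that we need about the model. Its Fourier estimate
follows \cite[Lemma 3.2]{GS}; see also \cite[Section 9]{DFW} for a similar
treatment of a tilted law.

\begin{pro}\label{tilt}
For each $\tau\ge1$ there is a $\kappa$ with $q\le\kappa\ll q^\tau$ such that
\[
W:=\frac{\kappa e^{\kappa y}\,\pr(Y>y)}{M(\eta\kappa)}\gg1,
\]
and such that $Y$ has under $\pr_\kappa$ a continuous density of size $O(W)$.
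\end{pro}

\begin{proof}
For now let $\kappa\ge q$ be arbitrary, and put $d=\lceil\log\kappa\rceil$. We have
$|Y_P|\le2/p$. The largest value $Y_P^*$ of $Y_P$ occurs when $\X(P)=\eta$, and it
exceeds the other two by at least $1/(2p)$. Therefore
\begin{equation}\label{local}
\pr_\kappa(Y_P\ne Y_P^*)\le2e^{-\kappa/(2p)},\qquad
\pr_\kappa(\X(P)=\pm1)\gg1\ \text{ if }p\ge\kappa,
\end{equation}
the latter for each sign. Group the primes by their degree $d-i$, and use
$1/(d-i)\le(i+1)/d$. For $j=1,2,3$ this gives
\begin{equation}\label{sums}
\sum_{\deg P\le d}\ex_\kappa|Y_P-Y_P^*|^j
\ll\frac{\kappa^{1-j}}d\sum_{i\ge0}(i+1)q^{(j-1)i}e^{-q^{i-1}/2}
\ll\frac{\kappa^{1-j}}d.
\end{equation}
For $j=2,3$ we also have $\sum_{\deg P>d}p^{-j}\ll\kappa^{1-j}/d$. On the other
hand, by \eqref{local} each prime of degree $d$ contributes $\gg\kappa^{-2}$ to
the variance $\sigma^2$ of $Y$ under $\pr_\kappa$. Thus
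\begin{equation}\label{var}
\sigma^2\asymp\frac1{\kappa d},\qquad
\sum_P\ex_\kappa|Y_P-\ex_\kappa Y_P|^3\ll\frac{\sigma^2}\kappa.
\end{equation}

Next we bound the density. Given real $t$, let $v=\max(\kappa,|t|)$, and consider
the $\gg v/\log v$ primes of degree $\lceil\log v\rceil$. The values of $Y_P$ at
$\X(P)=\pm1$ differ by some $\theta\in[2/p,3/p]$, and $|t\theta|\le3$. So by
\eqref{local},
\[
1-|\ex_\kappa e^{itY_P}|^2\gg1-\cos t\theta\gg t^2/v^2.
\]
Hence $|\ex_\kappa e^{itY}|\le\exp(-ct^2/(v\log v))$ for some $c>0$. By Fourier
inversion, $Y$ has a continuous density of size $O(\sqrt{\kappa d})=O(1/\sigma)$.
Since $\sigma\ll1$, it remains to find $\kappa\ll q^\tau$ with $W\gg1/\sigma$.

Keeping only the prime powers of degree at most $d$, we see that
\[
-\sum_{\deg P\le d}\ln(1-1/p)\ge\sum_{m\le d}\frac1m\ge\gamma+\ln d,
\]
and $\sum_{\deg P\le d}\ln(1+1/p)$ is smaller than the left side by at most
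$\ln\za(2)$. For $\deg P>d$ we use $\ex_\kappa Y_P\ge\ex Y_P=O(p^{-2})$, which
holds because tilting increases the mean. Together with \eqref{sums} for $j=1$,
this gives
\[
\ex_\kappa Y\ge y+\ln(d/\tau)-O(1/d).
\]
In particular the continuous function $\kappa\mapsto\ex_\kappa Y$ tends to
infinity. For large $\tau$ we can therefore choose $\kappa$ with $\ex_\kappa Y=y$,
and this $\kappa$ tends to infinity with $\tau$. The last display gives
$\tau\ge de^{-O(1/d)}\ge d-O(1)$, so $\kappa\ll q^\tau$.

By \eqref{var}, the Berry--Esseen theorem applies to $(Y-y)/\sigma$ with error
$O(1/(\kappa\sigma))$, and $\kappa\sigma\to\infty$. So if $C$ is a sufficiently
large constant, then for all large $\tau$,
\[
\frac1{\kappa\sigma}\le\pr_\kappa\Big(y<Y\le y+\frac C\kappa\Big)
\le\frac{e^{\kappa y+C}\,\pr(Y>y)}{M(\eta\kappa)}=\frac{e^CW}\kappa,
\]
as required. For bounded $\tau$ take $\kappa=q$. Then $W\gg1\gg1/\sigma$, because
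$\pr(Y>y)$ decreases with $\tau$ and is positive for large $\tau$.
\end{proof}

\section{Proof of Theorem \ref{dist}}\label{distproof}

Take $\kappa$ and $W$ from Proposition \ref{tilt}, and let $R=R(n)$. In our range
$\kappa\ll q^\tau\ll R$, so $\kappa+R\le AR$ for some $A\ge1$ depending only on
$q$. Let $G$ be the distribution function of $Y$ under $\pr_\kappa$. Let $G_n$ be
that of $Y_D=\eta\ln L(1,\chi_D)$, when $D\in\hn$ is chosen with probability
proportional to $e^{\kappa Y_D}$. Their characteristic functions are the entire
functions
\[
\varphi(t)=\frac{M(\eta(\kappa+it))}{M(\eta\kappa)},\qquad
\varphi_n(t)=\frac{M_n(\eta(\kappa+it))}{M_n(\eta\kappa)}.
\]
By \eqref{size} and Theorem \ref{main} with $7A$ in place of $A$, for complex
$|t|\le R$ we have
\begin{equation}\label{close}
\frac{M_n(\eta\kappa)}{M(\eta\kappa)}-1\ll e^{-n/\log n},\qquad
\varphi_n(t)-\varphi(t)\ll e^{-n/\log n}.
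\end{equation}
Since $\varphi_n(0)=\varphi(0)$, Schwarz's lemma improves the second bound by a
factor $|t|/R$. Esseen's inequality then gives
\[
\sup|G_n-G|\ll e^{-n/\log n}+W/R\ll W/R.
\]
Undoing the tilt and integrating by parts, we obtain
\begin{align*}
\frac{\langle\mathbf 1_{Y_D>y}\rangle_n}{M_n(\eta\kappa)}
-\frac{\pr(Y>y)}{M(\eta\kappa)}
&=\int_{(y,\infty)}e^{-\kappa x}\,d(G_n-G)(x)\\
&\ll\frac{e^{-\kappa y}W}R=\frac\kappa R\cdot\frac{\pr(Y>y)}{M(\eta\kappa)}.
\end{align*}
By the first bound in \eqref{close}, it follows that
$\langle\mathbf 1_{Y_D>y}\rangle_n=\pr(Y>y)\big(1+O(q^\tau/R)\big)$. The choices
$\eta=1$ and $\eta=-1$ give the two assertions. \qed

\end{document}
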